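\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Quantum modularity of the $\mathfrak{sl}_3$ false theta function]
{Eisenstein integers, double Eichler integrals, and the quantum modularity of the $\mathfrak{sl}_3$ false theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

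\begin{abstract}
We give a short proof of the theorem of Bringmann, Kaszian, and Milas that the false theta function in the character of the vertex algebra $W^0(p)_{A_2}$ is a sum of two depth two quantum modular forms, of weights one and two, with quantum set $\Q$. The series is a sum over the Eisenstein integers with a continuous, piecewise linear coefficient. Two elementary integrals turn it into absolutely convergent double integrals of unary theta functions. The radial limits then exist by dominated convergence, and the transformation law follows by splitting a path.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper gives a short proof of the main theorem of Bringmann, Kaszian, and Milas \cite{BKM} on the rank two false theta function attached to $\mathfrak{sl}_3$. Apart from standard analysis, the proof uses only the classical theory of unary theta functions.

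The rank one case shows what to aim for. Fix an integer $p\geq2$ and write $q^\alpha:=e^{2\pi i\alpha\tau}$ for $\tau$ in the upper half-plane $\HH$. For $h\in\Z$, termwise integration gives
\begin{equation}\label{rankone}
\sum_{x\in\Z+\frac h{2p}}\sgn(x)q^{px^2}=\sqrt{2p}\int_0^\infty f(\tau+is)\frac{ds}{\sqrt s},
\qquad f(w):=\sum_{x\in\Z+\frac h{2p}}xe^{2\pi ipx^2w}.
\end{equation}
Since $f$ is a cusp form, the integral has a limit as $\tau$ tends vertically to a rational number. A modular substitution moves the endpoint $i\infty$ to another cusp, so these limits are modular up to a real-analytic error. They thus form a \emph{quantum modular form} in the sense of Zagier \cite{Za}. Examples of this kind go back to Lawrence and Zagier \cite{LZ}; for the argument just given, see \cite{BN} and the introduction of \cite{BKMN2}.

In rank two, Bringmann and Milas \cite{BM} showed that the character of the vertex algebra $W^0(p)_{A_2}$ is $F(q)/\eta(\tau)^2$, where
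\begin{equation}\label{defF}
F(q):=\!\!\sum_{\substack{m_1,m_2\geq1\\ m_1\equiv m_2\ (\mathrm{mod}\ 3)}}\!\!\!\!\min(m_1,m_2)\,
q^{\frac p3\left(m_1^2+m_1m_2+m_2^2\right)-m_1-m_2+\frac1p}
(1-q^{m_1})(1-q^{m_2})(1-q^{m_1+m_2}).
\end{equation}
Here the error of modularity itself involves quantum modular forms, and one speaks of \emph{depth two} (see Section \ref{sec:qmf}). The following is \cite[Theorem 1.1]{BKM}. Theorem \ref{refined} below adds the group, the multipliers, and the errors of modularity.

\begin{theorem}\label{main}
For every $p\geq2$ we have $F(q)=\frac2pF_1(q^p)+2F_2(q^p)$, where $F_1(q^p)$ and $F_2(q^p)$ have radial limits at all $\tau\in\Q$. These limits are quantum modular forms of depth two with quantum set $\Q$, of weights one and two respectively.
\end{theorem}

The proof in \cite{BKM} expands $F_1$ and $F_2$ at each root of unity by the two-dimensional Euler--Maclaurin formula and removes the growing terms by means of Gauss sums. It then expands two series of double error functions and matches the coefficients. This method was adapted to other series in \cite{CCPS,Ma}.

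The closest earlier work is that of Bringmann, Kaszian, Milas, and Nazaroglu \cite{BKMN1,BKMN2}, who extended \eqref{rankone} to higher rank. We take from them the idea of writing the false theta function itself as an iterated integral, as well as the evaluation \eqref{int1}, which occurs in the proof of \cite[Lemma 3.1]{BKMN1}. They start from products of sign functions and treat polynomial factors with further tools, namely regularized integrals or covariant derivatives of modular completions. The character of $W^0(p)_{A_2}$ is among the examples of \cite{BKMN2}, where it is remarked that this approach can reprove Theorem \ref{main}. The general statement on quantum modularity made there assumes that the rational limits are finite. Murakami \cite{Mu} obtained transformation formulas and asymptotic expansions in every rank by Poisson summation, but his general expansions may contain growing terms. In either approach the existence of the limits is thus a separate problem.

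Our simplification is to keep the coefficient $\min(m_1,m_2)$ in one piece and to use its hexagonal symmetry. With $\omega:=e^{2\pi i/3}$, we have
\[
F(q)=\sum_{\lambda\in\Z[\omega]}\phi_2(\lambda)\,q^{p\left|\lambda-\frac1p\right|^2}
\]
for a continuous, piecewise linear function $\phi_2$. Both $\phi_2$ and its horizontal derivative are combinations of three arctangents, and this leads directly to
\begin{equation}\label{double}
F_j(q^p)=\iint_{0<s<t}K_j(\tau+is,\tau+it)\,\frac{ds\,dt}{s^{\frac12}\,t^{j-\frac12}}\qquad(j=1,2),
\end{equation}
where $K_j$ is a sum of products of two unary theta functions. In every product the factor in the variable nearer to $\tau$ is a cusp form, and $K_2$ vanishes on the diagonal because $1+\omega+\overline\omega=0$. Thanks to these two facts, the rank one argument applies to both weights at once. No Euler--Maclaurin expansions, Gauss sums, error functions, completions, or regularized integrals are needed.

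Section 2 collects the facts on theta functions and the definitions. We obtain the lattice sum in Section 3, and \eqref{double} and the radial limits in Section 4. Section 5 completes the proof of Theorem \ref{main} and also gives the asymptotic expansions to all orders. Section 6 contains two questions.

\section{Preliminaries}

\subsection{Unary theta functions}
For $\nu\in\{0,1\}$, $h\in\Z$, and an integer $N\geq1$, let $\Theta_\nu(h,N;w):=\sum_{m\equiv h\ (\mathrm{mod}\ N)}m^\nu e^{\pi im^2w/N}$. This is a modular form of weight $\nu+\frac12$, and a cusp form if $\nu=1$. By \cite[Proposition 2.1]{Sh}, for $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $2\mid b$ and $2N\mid c$,
\begin{equation}\label{shimura}
\Theta_\nu(h,N;Mw)=e^{\frac{\pi iabh^2}{N}}\left(\frac{2Nc}{d}\right)\varepsilon_d^{-1}(cw+d)^{\nu+\frac12}\,\Theta_\nu(ah,N;w).
\end{equation}
Here $(\frac{\cdot}{\cdot})$ is the extended Jacobi symbol, $\varepsilon_d\in\{1,i\}$ satisfies $\varepsilon_d^2=(\frac{-1}{d})$, and the square root is principal. For $\ell\in\{1,3\}$ we use the normalization
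\begin{equation}\label{theta}
\vartheta_{\nu,\ell,h}(w):=\sum_{x\in\sqrt\ell\left(\Z+\frac h{2p}\right)}x^\nu e^{2\pi ipx^2w}
=\big(2p\sqrt\ell\big)^{-\nu}\,\Theta_\nu(\ell h,2\ell p;w).
\end{equation}
As in \cite{BKM}, let
\[
\Gamma_p:=\left\{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z):\ 12p\mid c,\ \ 4p\mid b,\ \ d\equiv\pm1\ (\mathrm{mod}\ 2p)\right\},
\]
and define $\sigma(d)\in\{\pm1\}$ by $a\equiv d\equiv\sigma(d)\ (\mathrm{mod}\ 2p)$. By \eqref{shimura}, for $M\in\Gamma_p$,
\begin{equation}\label{mult}
\vartheta_{\nu,\ell,h}(Mw)=\sigma(d)^\nu\left(\frac{\ell pc}{d}\right)\varepsilon_d^{-1}(cw+d)^{\nu+\frac12}\,\vartheta_{\nu,\ell,h}(w).
\end{equation}

Let $\varrho\in\Q$ and $t:=\im(w)$. In the sector $|\re(w)-\varrho|\leq t$, the trivial estimate and cuspidality give
\begin{equation}\label{bounds}
\vartheta_{0,\ell,h}(w)\ll1+t^{-\frac12},\qquad
\vartheta_{1,\ell,h}(w)\ll e^{-C\left(t+\frac1t\right)}.
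\end{equation}
Here and below $C>0$ may depend on $p$ and $\varrho$ and may decrease from line to line. By Cauchy's inequalities, the $m$-th derivatives at $w=\varrho+it$ obey the same bounds with an extra factor $t^{-m}$.

\subsection{Quantum modular forms of depth one and two}\label{sec:qmf}
For a weight $k\in\frac12\Z$ and a multiplier $\chi$, put
\[
(\psi|_{k,\chi}M)(\tau):=\chi(M)^{-1}(c\tau+d)^{-k}\psi(M\tau).
\]
We apply this on $\Q$ and on the lower half-plane $\HH^-$. There $\sqrt{c\tau+d}$ means the complex conjugate of $\sqrt{c\overline\tau+d}$ for $\tau\in\HH^-$, extended to $\R$ by continuity.

\begin{definition}
A function $\psi:\Q\to\C$ is a \emph{quantum modular form} (of depth one) for $\Gamma_p$, with weight $k$, multiplier $\chi$, and quantum set $\Q$, if for each $M\in\Gamma_p$ the function $\psi-\psi|_{k,\chi}M$ extends real-analytically to $R:=\R\setminus\{-\frac dc\}$. It is a \emph{quantum modular form of depth two} if instead
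\[
\psi-\psi|_{k,\chi}M=r_0+\psi_1r_1+\dots+\psi_mr_m\qquad\text{on }\Q\cap R,
\]
where the $r_n$ are real-analytic on $R$ and the $\psi_n$ are quantum modular forms of depth one for $\Gamma_p$.
\end{definition}

These conditions imply those of \cite[Definitions 2 and 3]{BKM}, where $R$ need only contain an open set. As there, the depth is an upper bound.

\section{The false theta function as a lattice sum}

Let $\Lambda:=\Z[\omega]$ and $L:=\Lambda-\frac1p$. The lines $\R$, $\omega\R$, and $\overline\omega\R$ cut $\C$ into six sectors. Let $\phi_2:\C\to\R$ be the function that is $\R$-linear on each closed sector and takes the value $\zeta^3$ at each sixth root of unity $\zeta$. Thus $\phi_2(\zeta z)=\zeta^3\phi_2(z)$ and $\phi_2(\overline z)=\phi_2(z)$. Write $z=x+iy$, and set $\phi_1:=\partial\phi_2/\partial x$ away from $\omega\R\cup\overline\omega\R$. Then $\phi_1$ is even, $\phi_2$ is odd, and
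\begin{equation}\label{phi}
\big(\phi_1(z),\phi_2(z)\big)=
\begin{cases}
\left(1,\ x-\sqrt3|y|\right)&\text{if }|\arg z|<\frac\pi3,\\
(-2,\ -2x)&\text{if }\frac\pi3<\arg z<\frac{2\pi}3.
\end{cases}
\end{equation}

\begin{lemma}\label{lattice}
The set $L$ does not meet $\omega\R\cup\overline\omega\R$, and we have
\[
F(q)=\frac2pF_1(q^p)+2F_2(q^p),\qquad\text{where}\quad F_j(q):=\frac12\sum_{z\in L}\phi_j(z)q^{|z|^2}.
\]
\end{lemma}

\begin{proof}
Pairs of integers $m_1\equiv m_2\ (\mathrm{mod}\ 3)$ correspond bijectively to the points
\[
\lambda=m_2+\frac{m_1-m_2}{3}(2+\omega)=\frac{m_1+m_2}2+i\,\frac{m_1-m_2}{2\sqrt3}
\]
of $\Lambda$. The condition $m_1,m_2\geq1$ describes the open cone $|\arg\lambda|<\frac\pi6$, on which $\min(m_1,m_2)=\phi_2(\lambda)$. Moreover $|\lambda|^2=\frac13(m_1^2+m_1m_2+m_2^2)$, and $2\re(\zeta\lambda)$ equals $m_1+m_2$, $-m_1$, $-m_2$ for $\zeta=1,\omega,\overline\omega$. Multiplying out therefore gives
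\[
q^{-m_1-m_2}(1-q^{m_1})(1-q^{m_2})(1-q^{m_1+m_2})=\sum_{\zeta^6=1}\zeta^3q^{-2\re(\zeta\lambda)},
\]
so the summand in \eqref{defF} is $\sum_{\zeta^6=1}\phi_2(\zeta\lambda)q^{p|\zeta\lambda-1/p|^2}$. The six rotations of the cone tile the plane, and $\phi_2$ vanishes on their boundaries. Hence
\[
F(q)=\sum_{\lambda\in\Lambda}\phi_2(\lambda)q^{p\left|\lambda-\frac1p\right|^2}
=\sum_{z\in L}\phi_2\left(z+\tfrac1p\right)q^{p|z|^2}.
\]
For $z\in L$, the segment $[z,z+\frac1p)$ contains no point of $\Lambda$ and lies on a line $\R+n\omega$ with $n\in\Z$. This line meets $\omega\R\cup\overline\omega\R$ only in the lattice points $n\omega$ and $-n\overline\omega$. So the segment avoids $\omega\R\cup\overline\omega\R$, and $\phi_2(z+\frac1p)=\phi_2(z)+\frac1p\phi_1(z)$.
\end{proof}

\begin{remark}
These are the functions $F_1$ and $F_2$ of \cite{BKM}. Indeed, in the coordinates $z=n_2+n_1(2+\omega)$ we have $|z|^2=3n_1^2+3n_1n_2+n_2^2$, and the quadrant $n_1,n_2\geq0$ is the cone $\mathcal C$ given by $0\leq\arg z\leq\frac\pi6$. Its six rotations and their complex conjugates tile the plane, and $\overline L=L$. Thus
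\[
F_j(q)=\sum_{\zeta^6=1}\ \sum_{z\in\mathcal C\cap\overline\zeta L}\phi_j(\zeta z)q^{|z|^2},
\]
with boundary points counted one half. For $\zeta=\pm1,\pm\omega,\pm\overline\omega$, the set $\overline\zeta L$ is the translate of $\Z^2$ by $\pm\frac1p(0,-1)$, $\pm\frac1p(1,-1)$, $\pm\frac1p(-1,2)$. The corresponding coefficients are $\phi_1(\zeta z)=1,1,-2$ and $\phi_2(\zeta z)=\pm n_2$. This is \cite[(3.1) and (3.2)]{BKM}, where the unary series account for the halving on $n_1=0$. The edge $n_2=0$ occurs only for $p=2$, in two equal cosets, and is counted there once.
\end{remark}

\section{Integral representations and radial limits of $F_1$ and $F_2$}

\subsection{The coefficients as Gaussian integrals}
From now on $j\in\{1,2\}$, and $\zeta$ runs through $1,\omega,\overline\omega$. For $z\in L$ write $\zeta z=x_\zeta+iy_\zeta$, so that
\begin{equation}\label{zero}
\sum_\zeta x_\zeta=\sum_\zeta y_\zeta=\sum_\zeta\im(\zeta)=0.
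\end{equation}
With $\gamma_1(\zeta):=-\sqrt3\,p\im(\zeta)$ and $\gamma_2(\zeta):=\frac{\sqrt3}{4\pi}$, set
\[
G_j(z;s,t):=\sum_\zeta\gamma_j(\zeta)\,x_\zeta\,y_\zeta^{2-j}\,e^{-2\pi p\left(x_\zeta^2s+y_\zeta^2t\right)}.
\]

\begin{lemma}\label{gauss}
For $z\in L$ we have
\[
\iint_{0<s<t}G_j(z;s,t)\,\frac{ds\,dt}{s^{\frac12}\,t^{j-\frac12}}=\frac12\phi_j(z).
\]
The same integral of $|G_j|$ is $O(1+|z|)$.
\end{lemma}

\begin{proof}
Let $A(z):=\int_0^1\frac{xy\,du}{x^2u^2+y^2}$, which is $\arctan(\frac xy)$ if $y\neq0$ and zero otherwise. We first show that
\begin{equation}\label{arctan}
\sum_\zeta\im(\zeta)A(\zeta z)=-\frac{\pi}{2\sqrt3}\,\phi_1(z),\qquad
\sum_\zeta y_\zeta A(\zeta z)=-\frac{\pi}{2\sqrt3}\,\phi_2(z).
\end{equation}
In each identity the two sides behave alike under $z\mapsto-z$ and $z\mapsto\overline z$, so we may assume that $\theta:=\arg z\in[0,\frac\pi2]$. For $\zeta=1,\omega,\overline\omega$, the numbers $A(\zeta z)-(\frac\pi2-\theta)$ are
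\[
0,\ -\tfrac{2\pi}3,\ -\tfrac\pi3\quad\text{if }\theta<\tfrac\pi3,
\qquad\qquad
0,\ \tfrac{\pi}3,\ -\tfrac\pi3\quad\text{if }\theta>\tfrac\pi3.
\]
(The case $\theta=0$, $\zeta=1$ is an exception, but then this term has coefficient zero in both sums.) By \eqref{zero} we may put these numbers in place of $A(\zeta z)$. Since $y_\omega=\frac12(\sqrt3x-y)$ and $y_{\overline\omega}=-\frac12(\sqrt3x+y)$, comparison with \eqref{phi} gives \eqref{arctan}.

Next let $z=x+iy\neq0$ be arbitrary. Substituting $s=u^2t$ and integrating over $t$ gives
\begin{equation}\label{int1}
\iint_{0<s<t}xy\,e^{-2\pi p(x^2s+y^2t)}\frac{ds\,dt}{s^{\frac12}t^{\frac12}}=\frac{A(z)}{\pi p}.
\end{equation}
The same substitution, Frullani's formula $\int_0^\infty(e^{-at}-e^{-bt})\frac{dt}t=\log(\frac ba)$, and integration by parts give
\begin{multline}\label{int2}
\iint_{0<s<t}x\left(e^{-2\pi p(x^2s+y^2t)}-e^{-2\pi p|z|^2t}\right)\frac{ds\,dt}{s^{\frac12}t^{\frac32}}
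=2x\int_0^1\log\left(\frac{x^2+y^2}{x^2u^2+y^2}\right)du\\
=4x\int_0^1\frac{x^2u^2\,du}{x^2u^2+y^2}=4\big(x-yA(z)\big).
\end{multline}
Both integrands have constant sign, so the integrals of their absolute values are $O(1+|z|)$. Now replace $z$ by $\zeta z$ in \eqref{int1} if $j=1$ and in \eqref{int2} if $j=2$, multiply by $\gamma_j(\zeta)$, and sum over $\zeta$. For $j=2$, the terms $x_\zeta e^{-2\pi p|z|^2t}$ and $4x_\zeta$ drop out by \eqref{zero}. The claim follows from \eqref{arctan}.
\end{proof}

\subsection{Radial limits}
Put $\widehat F_j(\tau):=F_j(q^p)$ and
\[
K_j(w_1,w_2):=\sum_{z\in L}\sum_\zeta\gamma_j(\zeta)\,x_\zeta\,y_\zeta^{2-j}\,e^{2\pi ip\left(x_\zeta^2w_1+y_\zeta^2w_2\right)}.
\]
Since $x_\zeta^2+y_\zeta^2=|z|^2$, equation \eqref{zero} gives $K_2(w,w)=0$. Writing $-2\zeta=h_1+i\sqrt3h_2$ with $h_1,h_2\in\Z$, we have
\[
\zeta L=\Lambda-\frac\zeta p=\bigsqcup_{\delta\in\{0,1\}}\left(\left(\Z+\frac{h_1+p\delta}{2p}\right)+i\sqrt3\left(\Z+\frac{h_2+p\delta}{2p}\right)\right).
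\]
Numbering the six pairs $(\zeta,\delta)$ by $n$, we obtain
\begin{equation}\label{factor}
K_j(w_1,w_2)=\sum_{n=1}^6f_n(w_1)g_n(w_2),\qquad
f_n:=\gamma_j(\zeta)\,\vartheta_{1,1,h_1+p\delta},\quad g_n:=\vartheta_{2-j,3,h_2+p\delta}.
\end{equation}
The $f_n$ are cusp forms of weight $\frac32$, and the $g_n$ have weight $\frac52-j$.

\begin{proposition}\label{limits}
For every $\varrho\in\Q$ the limit $\widehat F_j(\varrho):=\lim_{v\to0^+}\widehat F_j(\varrho+iv)$ exists, and for all $\tau\in\HH\cup\Q$,
\begin{equation}\label{rep}
\widehat F_j(\tau)=\iint_{0<s<t}K_j(\tau+is,\tau+it)\,\frac{ds\,dt}{s^{\frac12}\,t^{j-\frac12}}.
\end{equation}
\end{proposition}

\begin{proof}
For $\tau\in\HH$ we have $K_j(\tau+is,\tau+it)=\sum_{z\in L}G_j(z;s,t)q^{p|z|^2}$. So \eqref{rep} follows from Lemma \ref{gauss}, whose last assertion justifies termwise integration.

Let $\kappa(s,t):=K_j(\varrho+is,\varrho+it)$ for $0<s\leq t$. By \eqref{bounds}, $\kappa$ and each of its partial derivatives is $O(e^{-C(s+1/s)})$, because the decay of $f_n$ absorbs any power of $\frac1t\leq\frac1s$. If $j=1$, then $g_n$ is cuspidal and we gain a factor $e^{-Ct}$. If $j=2$, then $\kappa(s,s)=0$, and integrating $\partial_t\kappa$ from the diagonal gains a factor $\min(1,t-s)$. In both cases
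\begin{equation}\label{kappa}
\kappa(s,t)\ll e^{-C\left(s+\frac1s\right)}\,\frac{(t-s)^{j-1}}{1+t-s}.
\end{equation}
For $\tau=\varrho+iv$, the integrand of \eqref{rep} is therefore
\[
\frac{\kappa(s+v,t+v)}{s^{\frac12}\,t^{j-\frac12}}\ll\frac{e^{-Cs}}{\sqrt s}\cdot\frac1{\sqrt{t-s}\,(1+t-s)},
\]
uniformly in $v\geq0$. The right-hand side is integrable over $0<s<t$, and dominated convergence finishes the proof.
\end{proof}

\section{Double Eichler integrals and proof of Theorem \ref{main}}

\subsection{Double Eichler integrals}
The transformation law is an instance of the usual rule for splitting the path of an iterated integral. It corresponds to \cite[Theorem 5.1]{BKM}, with $\tau$ replaced by $-\tau$, and we include the proof.

Let $f$ and $g$ be constant multiples of theta functions \eqref{theta}, with weights $\frac32$ and $k\in\{\frac12,\frac32\}$ and with multipliers $\chi_f$ and $\chi_g$ given by \eqref{mult}. For $\tau\in\HH^-\cup\Q$ and $w\in\HH$ we have $\re(-i(w-\tau))>0$, so the differentials
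\[
\Omega_f:=\frac{f(w)\,dw}{(-i(w-\tau))^{\frac12}},\qquad
\Omega_g:=\frac{g(w)\,dw}{(-i(w-\tau))^{2-k}}
\]
are holomorphic on $\HH$. For $\beta\in\Q\cup\{i\infty\}$ with $\beta\neq\tau$, define
\begin{align*}
I_f(\tau)&:=\int_{\overline\tau}^{i\infty}\Omega_f,&
I_{f,g}(\tau)&:=\int_{\overline\tau}^{i\infty}\Omega_f(w)\int_w^{i\infty}\Omega_g,\\
r_{g,\beta}(\tau)&:=\int_\beta^{i\infty}\Omega_g,&
r_{f,g,\beta}(\tau)&:=\int_\beta^{i\infty}\Omega_f(w)\int_w^\beta\Omega_g,
\end{align*}
where all paths approach cusps along hyperbolic geodesics. By \eqref{bounds}, both differentials are absolutely integrable at every cusp other than $\tau$. At $\tau\in\Q$, the inner integral grows at most polynomially while $\Omega_f$ decays exponentially. So all these integrals converge. By the same bounds and Cauchy's theorem, they do not depend on the paths.

\begin{proposition}\label{trans}
Let $M\in\Gamma_p$ and $\beta:=M^{-1}(i\infty)=-\frac dc$. For $\tau\in\HH^-\cup\Q$ with $\tau\neq\beta$, we have
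\[
I_f-I_f|_{\frac12,\chi_f}M=r_{f,\beta},\qquad
I_{f,g}-I_{f,g}|_{\frac52-k,\chi_f\chi_g}M=I_f\,r_{g,\beta}+r_{f,g,\beta}.
\]
The functions $r_{f,\beta}$, $r_{g,\beta}$, and $r_{f,g,\beta}$ extend real-analytically to $\R\setminus\{\beta\}$.
\end{proposition}

\begin{proof}
We have
\[
\sqrt{-i(Mw-M\tau)}=\frac{\sqrt{-i(w-\tau)}}{\sqrt{cw+d}\,\sqrt{c\tau+d}}.
\]
Indeed, both sides are continuous and nonzero, their squares agree, and both are positive at $w=\overline\tau\in\HH$. So replacing $(w,\tau)$ by $(Mw,M\tau)$ multiplies $\Omega_g$ by $\chi_g(M)(c\tau+d)^{2-k}$, and likewise for $\Omega_f$. Hence
\[
I_f|_{\frac12,\chi_f}M=\int_{\overline\tau}^\beta\Omega_f,\qquad
I_{f,g}|_{\frac52-k,\chi_f\chi_g}M=\int_{\overline\tau}^\beta\Omega_f(w)\int_w^\beta\Omega_g.
\]
The first identity follows. For the second, split the inner and then the outer path of $I_{f,g}$ at $\beta$:
\[
I_{f,g}=I_f\,r_{g,\beta}+\left(\int_{\overline\tau}^\beta+\int_\beta^{i\infty}\right)\Omega_f(w)\int_w^\beta\Omega_g.
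\]

If $c=0$, then the functions $r$ vanish. Otherwise integrate along $w=\beta+it$, and let $\tau$ vary in a compact subset of $\{\tau\in\C:\re(\tau)\neq\beta\}$. Then $-i(w-\tau)=t+i(\tau-\beta)$ is not real and has absolute value $\gg1+t$. So $\Omega_f$ and $\Omega_g$ are holomorphic in $\tau$, and by \eqref{bounds} they are uniformly $\ll t^{-1/2}(1+t)^{-1}dt$. The functions $r$ are therefore holomorphic for $\re(\tau)\neq\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{lattice}, it suffices to prove the following more precise statement.

\begin{theorem}\label{refined}
For $j\in\{1,2\}$, the function $\widehat F_j:\Q\to\C$ is a quantum modular form of depth two and weight $j$ for $\Gamma_p$, with multiplier $\chi_j(M):=\sigma(d)^{j-1}(\frac{-3}{d})$. For $M\in\Gamma_p$ and $\beta=-\frac dc$, we have on $\Q\setminus\{\beta\}$
\[
\widehat F_j-\widehat F_j|_{j,\chi_j}M=-\sum_{n=1}^6\big(I_{f_n}\,r_{g_n,\beta}+r_{f_n,g_n,\beta}\big).
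\]
\end{theorem}

\begin{proof}
Let $\mathcal I_j:=-\sum_{n=1}^6I_{f_n,g_n}$. For $\varrho\in\Q$, use the vertical paths $w=\varrho+is$ and $w=\varrho+it$ in $I_{f_n,g_n}(\varrho)$. Then \eqref{factor} and Proposition \ref{limits} say that $\widehat F_j(\varrho)=\mathcal I_j(\varrho)$. By \eqref{mult},
\[
\chi_{f_n}(M)\chi_{g_n}(M)=\sigma(d)^{3-j}\left(\frac{pc}d\right)\left(\frac{3pc}d\right)\varepsilon_d^{-2}=\chi_j(M)
\]
for every $n$. Proposition \ref{trans}, with $k=\frac52-j$, now gives the formula. It also shows that the functions $r$ are real-analytic on $\R\setminus\{\beta\}$ and that each $I_{f_n}$ is a quantum modular form of depth one.
\end{proof}

\begin{remark}
The multipliers printed in \cite[Theorem 7.3]{BKM} are $(\frac{-3}d)$ and $(\frac3d)$. The first is $\chi_1$. The second is $\chi_2$ if $p$ is even, since then $\sigma(d)=(\frac{-1}d)$. If $p$ is odd, it agrees with $\chi_2$ only on the index two subgroup where $d\equiv\pm1\ (\mathrm{mod}\ 4p)$. The factor $\sigma(d)$ is the sign $\pm$ at the end of the proof of \cite[Proposition 5.2]{BKM}. It occurs twice in weight one but only once in weight two. With this sign retained, the argument of \cite{BKM} also gives $\chi_2$, so for odd $p$ the printed multiplier should be read as $\chi_2$. Theorem \ref{main} is not affected.
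\end{remark}

\subsection{Companions in the lower half-plane}
The forms in \cite{BKM} are also \emph{strong}: at each rational number they agree with double Eichler integrals to all orders. This is not needed for Theorem \ref{main}, but it follows from the same estimate.

\begin{proposition}
For every $\varrho\in\Q$ there are numbers $a_m$ such that, as $v\to0^+$,
\[
\widehat F_j(\varrho+iv)\sim\sum_{m\geq0}a_mv^m,\qquad
\mathcal I_j(\varrho-iv)\sim\sum_{m\geq0}a_m(-v)^m.
\]
\end{proposition}

\begin{proof}
Extend $\kappa$ by zero for $s\leq0$. By the bounds on its derivatives, it is then smooth on the half-plane $s<t$. Each $(\partial_s+\partial_t)^m\kappa$ satisfies \eqref{kappa} for $s>0$, with the same proof, since for $j=2$ it still vanishes on the diagonal. Differentiating under the integral sign shows that
\[
\Phi(v):=\iint_{0<s<t}\kappa(s+v,t+v)\,\frac{ds\,dt}{s^{\frac12}\,t^{j-\frac12}}
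\]
is smooth on $\R$. For $v>0$ we have $\widehat F_j(\varrho+iv)=\Phi(v)$, while $\mathcal I_j(\varrho-iv)$ is the part $s>2v$ of the integral $\Phi(-v)$. The remaining part is $O(e^{-C/v})$ by \eqref{kappa}. So we may take $a_m=\Phi^{(m)}(0)/m!$.
\end{proof}

\section{Conclusion and further questions}

The argument suggests two questions, which we do not pursue here.
\begin{enumerate}
\item The limits exist at every rational number because the theta function in the variable nearer to $\tau$ is cuspidal. Which piecewise polynomial coefficients on a rank two lattice lead to kernels with this property?
\item For other root lattices $Q$, the role of $\min(m_1,m_2)$ in the character of $W^0(p)_Q$ is played by the dimensions of zero weight spaces \cite{BM}. Is there an analogue of Lemma \ref{gauss} for these dimensions that yields all radial limits by dominated convergence?
\end{enumerate}

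\end{document}
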